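\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\N{\mathbb N}\def\P{\mathbb P}
\def\e{\mathbf{e}}\def\eps{\varepsilon}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\va{\mathbf a}\def\vc{\mathbf c}\def\vh{\mathbf h}\def\vn{\mathbf n}
\def\vu{\mathbf u}\def\vv{\mathbf v}\def\vw{\mathbf w}\def\vx{\mathbf x}
\def\le{\leqslant}\def\ge{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Two-parametric Weyl sums of large degree]{Square-root cancellation in two-parametric Weyl sums of large and infinite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

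\begin{abstract}
We estimate exponential sums of length $N$ with phase $xn+y\omega(n)$ for almost all $y$, uniformly in $x$. For an integer polynomial $\omega$ of degree $k$, Chen and Shparlinski obtained an exponent close to $1-1/k$. We reduce it to $1/2+(1+o(1))\log\log k/\log k$, where $1/2$ is best possible. The exponent also tends to $1/2$ for $\omega(T)=T^\kappa$ as the real number $\kappa$ grows. It equals $1/2$ for regular functions of superpolynomial growth, such as $T^{\log\log T}$. For these functions we also prove that the gaps between the fractional parts are exponentially distributed for almost all $y$. Finally, we solve the paucity problem for equal sums of $s$ values of an arbitrary integer polynomial of degree $k\ge(2s)^{4s}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Put $\e(z)=\exp(2\pi iz)$ and, for a real function $\omega$, let
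$$
S_\omega(x,y;N)=\sum_{n=1}^N\e(xn+y\omega(n)).
$$
At a typical point $(x,y)$ this sum is at most $N^{1/2+o(1)}$. The work of Wooley~\cite{Woo}, Erdo\u{g}an and Shakan~\cite{ES}, and Chen and Shparlinski~\cite{CS} asks how much of this cancellation survives at \emph{every} point of a typical line or curve.

On oblique lines square-root cancellation fails, since values of size $N^{3/4+o(1)}$ occur~\cite{BPPSV,BS}. On the horizontal lines $y=\mathrm{const}$ it is expected to hold. These lines govern the regularity, at a typical time $t$, of
\begin{equation}\label{eq:q}
q(t,x)=\sum_{n\in\Z}\widehat g(n)\e(xn+t\omega(n)),
\end{equation}
which solves the periodic dispersive equation with dispersion relation $\omega$ and initial datum $g$.

\subsection{Previous results}
As in~\cite{CS}, let $\Pi_k$ be the infimum of those $\vartheta$ such that, for each $\omega\in\Z[T]$ of degree $k$ and almost all $y$,
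$$
\sup_x|S_\omega(x,y;N)|\le N^{\vartheta+o(1)}.
$$
Parseval's identity gives $\Pi_k\ge1/2$, and Weyl's inequality gives $\Pi_2=1/2$. The bound of~\cite[Theorem~1.2]{CS} has the shape
$$
\Pi_k\le 1-1/k+O(k^{-2}).
$$
One can improve it to $2/3$ by using a sixth moment estimate of the type due to Hua~\cite{Hua}. To approach $1/2$ in this way, one needs nearly diagonal behaviour in arbitrarily high moments.

For $\omega(T)=T^k$ such behaviour was established by Salberger and Wooley~\cite{SW}, whose work is the closest to ours. They show that almost all solutions of
\begin{equation}\label{eq:equal}
\omega(n_1)+\ldots+\omega(n_s)=\omega(n_{s+1})+\ldots+\omega(n_{2s}),\qquad 1\le n_i\le N,
\end{equation}
are diagonal when $k\ge(2s-1)^{4s}$. The monomial case of Theorem~\ref{thm:poly} below can be deduced from this, with a weaker constant. For general polynomials the problem was studied by Browning~\cite{Br} with $s=2,3$, and we know of no paucity result for $s\ge4$.

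Non-polynomial functions such as $T^\kappa$ are proposed for study in~\cite[Section~4]{CS}, where the lack of mean value theorems is identified as the obstacle. For these powers the fourth moment is due to Robert and Sargos~\cite{RoSa}.

A finer question concerns the gaps between the fractional parts of $y\omega(n)$. For $\omega(n)=n^k$, $k\ge2$, they are conjectured to be exponentially distributed for almost all $y$, see~\cite{RS}. Rudnick and Zaharescu~\cite{RZ} proved this law for lacunary sequences. Lutsko, Rome and Technau~\cite{LRT} recently obtained, for $n^k$, Poissonian correlations up to an order which grows with $k$.

\subsection{Set-up}
We allow weights and several free coefficients. Given $m\ge1$ and a complex sequence $\va=(a_n)$, put
$$
M_{\omega,m}(\va,y;N)=\sup_{\vx\in\R^m}\left|\sum_{n=1}^Na_n\e(x_1n+\ldots+x_mn^m+y\omega(n))\right|.
$$

We call $\omega:\N\to\R$ \emph{regular of index} $\kappa\in(0,\infty]$ if the following holds. For large arguments $\omega$ agrees with a function which is holomorphic and zero-free in a half-plane $\Re z>T_0$ and positive on the real axis there. Moreover, $\kappa_\omega(z)=z\omega'(z)/\omega(z)$ satisfies, for real $T\to\infty$,
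\begin{equation}\label{eq:reg}
\kappa_\omega(T)\to\kappa,\qquad \kappa_\omega(T)\le T^{o(1)},\qquad
\max_{|z-T|\le T/2}\left|\frac{\kappa_\omega(z)}{\kappa_\omega(T)}-1\right|\to0 .
\end{equation}
The index plays the role of the degree. For example, $T^\kappa(\log T)^b$ has index $\kappa$, as does a real polynomial of degree $\kappa$ with positive leading coefficient. The functions
\begin{equation}\label{eq:ex}
T^{\log\log\log T},\qquad T^{\log\log T},\qquad \exp((\log T)^b)\quad(b>1)
\end{equation}
have index $\infty$.

\subsection{New results}
Write $\Delta(s,k)=3s^2k^{-1/s}$ and $\sigma(m)=m(m+1)/2$.

\begin{theorem}\label{thm:poly}
Let $\omega\in\Z[T]$ have degree $k\ge2$, let $s\ge2$ and $m\ge1$ be integers, and let $|a_n|\le n^{o(1)}$. For almost all $y$,
$$
M_{\omega,m}(\va,y;N)\le N^{1/2+(\sigma(m)+\Delta(s,k))/(2s)+o(1)}.
$$
In particular, as $k\to\infty$,
$$
\frac12\le\Pi_k\le\frac12+(1+o(1))\frac{\log\log k}{\log k}.
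$$
\end{theorem}

Wooley~\cite{Woo} obtains exponents near $1/2$ when many coefficients are generic. Here one generic coefficient is enough. For functions of infinite index we reach the exact exponent.

\begin{theorem}\label{thm:reg}
For all $m\ge1$ and $\eps>0$ there is $\kappa_0$ with the following property. If $\omega$ is regular of index at least $\kappa_0$ and $|a_n|\le n^{o(1)}$, then for almost all $y$,
$$
M_{\omega,m}(\va,y;N)\le N^{1/2+\eps+o(1)}.
$$
In particular, if $\omega$ has index $\infty$, then for almost all $y$,
$$
N^{1/2}\le\sup_x|S_\omega(x,y;N)|\le N^{1/2+o(1)}.
$$
\end{theorem}

Both theorems come from mean value estimates with arbitrary coefficients, given in Theorem~\ref{thm:mv}. These also show that, for dispersion of high order, almost none of the half derivative lost in the Sobolev embedding is lost at a typical time.

\begin{cor}\label{cor:pde}
Let $\omega\in\Z[T]$ have degree $k\ge2$, let $s\ge2$, and let $g\in H^\alpha(\R/\Z)$. If
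$$
0<\beta<\min\left\{1,\ \alpha-\frac{1+\Delta(s,k)}{2s}\right\},
$$
then the function~\eqref{eq:q} is $\beta$-H\"older in $x$ for almost all $t$.
\end{cor}

For data of bounded variation, the H\"older exponent thus tends to $1/2$ as $k\to\infty$. It cannot exceed $1/2$ if $g$ has a jump, because then $q(t,\cdot)\notin H^{1/2}$.

Without weights we have an asymptotic formula, in essentially the range known for monomials.

\begin{theorem}\label{thm:pauc}
Let $s\ge2$, and let $\omega\in\Z[T]$ be any polynomial of degree $k\ge(2s)^{4s}$. Then~\eqref{eq:equal} has $s!N^s+O(N^{s-1/8})$ solutions.
\end{theorem}

Our last result carries the exponential gap law from lacunary sequences down to sequences such as~\eqref{eq:ex}, which barely outgrow the polynomials.

\begin{theorem}\label{thm:gap}
Let $\omega$ be regular of index $\infty$, and fix $x\in\R$. For almost all $y$ and every $u>0$, the following holds. Among the $N$ gaps between neighbouring points of $xn+y\omega(n)$, $1\le n\le N$, on $\R/\Z$, the proportion longer than $u/N$ tends to $\exp(-u)$.
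\end{theorem}

We use the determinant method of Bombieri and Pila~\cite{BP} and Heath-Brown~\cite{HB}. The plan of iterating it, while excluding subvarieties of small degree by Wronskians, comes from~\cite{SW}.

For non-polynomial $\omega$ we must count points \emph{near} an analytic hypersurface which changes with $N$. We do this in the spirit of Pila and Wilkie~\cite{PW} and Habegger~\cite{Hab}. The essential point is that the precision required in Lemma~\ref{lem:thin} is independent of the complexity of the set, while the exponent in Lemma~\ref{lem:osc} is independent of $\kappa$. Every sufficiently large index therefore supplies enough precision.

\section{Preparations}

\subsection{Notation and conventions}
The symbols $O$ and $\ll$ have their usual meaning. Implied constants may depend on $\omega$ and on fixed parameters such as $s$, $m$, $\eps$ and bounds for degrees. They never depend on the coefficients of auxiliary varieties.

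Varieties are complex. A \emph{curve} has pure dimension one and may be reducible. We use B\'ezout's inequality freely. We also use the fact that a variety of dimension $r$ and bounded degree has $O(N^r)$ integer points in a cube of side $N$.

The \emph{complexity} of a semialgebraic set is a bound for the number of variables and for the number and degrees of the polynomials defining it. A set of bounded complexity has $O(1)$ connected components, each path-connected. Its projections and its boundary have bounded complexity. The boundary of a semialgebraic subset of $\R^r$ has dimension less than $r$.

We need three further known results.
\begin{itemize}
\item \emph{Yomdin--Gromov parametrisation}~\cite{Gr,PW}. Let $Y\subseteq[-1,1]^d$ be semialgebraic, of dimension at most $r$ and of bounded complexity, and fix $b\ge1$. Then $Y$ is covered by $O(1)$ maps $(0,1)^r\to Y$ of class $C^b$ whose derivatives up to order $b$ are $O(1)$.
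\item \emph{Compactness of cycles}~\cite{Ch}. A sequence of curves of degree at most $D$ in $\P^d$ has a subsequence converging to an effective one-dimensional cycle of degree at most $D$. The supports converge in the Hausdorff metric.
\item \emph{Pila's bound}~\cite{Pi}. An irreducible variety of dimension $r\ge1$ and degree $e$ has $O(N^{r-1+1/e+\eps})$ integer points in $[-N,N]^d$. (If it is not defined over $\Q$, this follows by intersecting it with a conjugate.)
\end{itemize}

\subsection{The determinant method}
Let $\nu_r(\mu)$ be the smallest possible sum of the degrees of $\mu$ distinct monomials in $r$ variables. Counting monomials gives
\begin{equation}\label{eq:nu}
\nu_r(\mu)\sim\frac r{r+1}(r!\mu)^{1/r}\mu,\qquad\mu\to\infty .
\end{equation}
The next two lemmas are standard forms of the method.

\begin{lemma}\label{lem:det}
Let $\cM$ be a set of $\mu\ge2$ monomials of degree at most $E$ in $d$ variables. Let $Y\subseteq[-1,1]^d$ be semialgebraic, of bounded complexity and of dimension at most $r$, where $r\ge1$. For large $H$, the points of $H^{-1}\Z^d$ within distance $H^{-E\mu-1}$ of $Y$ lie on the zero sets of
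$$
O\bigl(H^{rE\mu/\nu_r(\mu)}\bigr)
$$
nontrivial linear combinations of the elements of $\cM$.
\end{lemma}

\begin{proof}
Put $\nu=\nu_r(\mu)$. Parametrise $Y$ by $C^\nu$ maps, and cut their domains into $O(\rho^{-r})$ cubes of side at most $\rho$. Suppose that $\vv_1,\ldots,\vv_\mu\in H^{-1}\Z^d$ are within $H^{-E\mu-1}$ of points $\vw_1,\ldots,\vw_\mu$ in the image of one cube.

Expand the columns of the matrix $(F(\vw_i))_{i\le\mu,\,F\in\cM}$ by Taylor's formula in the $r$ parameters. Terms of the determinant in which a Taylor monomial is repeated vanish, and all other terms are $O(\rho^\nu)$. Hence
$$
\det(F(\vv_i))\ll\rho^\nu+H^{-E\mu-1}.
$$
This determinant is either zero or at least $H^{-E\mu}$ in modulus. It is therefore zero if $\rho=cH^{-E\mu/\nu}$ with $c$ small. So the evaluation matrix of all the points attached to one cube has rank less than $\mu$.
\end{proof}

\begin{lemma}\label{lem:var}
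Let $Z\subseteq\C^d$ be irreducible, of dimension $r\ge1$ and degree $e$. Its integer points in $[-N,N]^d$ lie on $O(N^{(r+1)e^{-1/r}+\eps})$ irreducible subvarieties of dimension $r-1$ and degree $O(1)$.
\end{lemma}

\begin{proof}
A suitable linear map sends $Z$ birationally onto a hypersurface of degree $e$ in $\C^{r+1}$. So there are $\mu=eE^r/r!+O(E^{r-1})$ monomials of degree at most $E$ which are linearly independent on $Z$. Apply Lemma~\ref{lem:det} to these monomials and $Y=N^{-1}Z\cap[-1,1]^d$. None of the resulting hypersurfaces contains $N^{-1}Z$. By~\eqref{eq:nu}, the exponent tends to $(r+1)e^{-1/r}$ as $E\to\infty$.
\end{proof}

\begin{lemma}\label{lem:thin}
There are $D$ and $\lambda$, depending only on $d$ and $\eps>0$, with the following property. Let $H\ge1$, and let $\cE\subseteq[-1,1]^d$ be semialgebraic of complexity at most $A$. Suppose that the coordinate $v_1$ varies by at most $H^{-\lambda}$ along every path in $\cE$ which lies on a curve of degree at most $D$. Then $v_1$ takes $O_{d,\eps,A}(H^\eps)$ values on $\cE\cap H^{-1}\Z^d$.
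\end{lemma}

\begin{proof}
We may assume that $H$ is large. Put $\mu_r=\binom{E+r}r$. By~\eqref{eq:nu} we can fix $E$ so that
$$
(r-1)E\mu_r/\nu_{r-1}(\mu_r)\le\eps/d,\qquad 2\le r\le d.
$$
Set
$$
\lambda=E\mu_d+2,\qquad D_d=1,\qquad D_{r-1}=D_r\max\{E,dD_r\},\qquad D=D_0.
$$

Let $Z$ be irreducible, of dimension $r$ and degree at most $D_r$. We claim that one of two things happens. Either $v_1$ takes $O(1)$ values on $Z\cap\cE\cap H^{-1}\Z^d$, or this set is covered by $O(H^{\eps/d})$ irreducible varieties of dimension $r-1$ and degree at most $D_{r-1}$. Iterating the claim from $Z=\C^d$ proves the lemma.

We may suppose that $v_1$ is not constant on $Z$. Choose $r$ coordinates, starting with $v_1$, which are algebraically independent on $Z$. Let $\pi$ be the projection to these coordinates. On $Z$, each remaining coordinate satisfies a polynomial equation over $\C[\pi(\vv)]$ of total degree at most $D_r$. Let $G(\pi(\vv))$ be the product of the leading coefficients of these equations. Then $G\ne0$, $\deg G\le dD_r$, and $\pi$ has finite fibres on $Z\setminus\{G=0\}$. The components of $Z\cap\{G=0\}$ are admissible in the claim. It remains to treat
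$$
\cE'=(\cE\cap Z)\setminus\{G=0\}.
$$

Let $\mathcal L\subseteq\R^r$ be a line parallel to the first axis. Apart from finitely many points, $\cE'\cap\pi^{-1}(\mathcal L)$ lies on a curve of degree at most $D_r$, and it has $O(1)$ components. By hypothesis, $\pi(\cE')\cap\mathcal L$ is thus a union of $O(1)$ intervals of length at most $H^{-\lambda}$.

For $r=1$ this proves the claim. For $r\ge2$ it shows that every point of $\pi(\cE')$ is within $O(H^{-\lambda})$ of the boundary $Y$ of $\pi(\cE')$. Since $\dim Y\le r-1$, we can apply Lemma~\ref{lem:det} in $\R^r$ with all monomials of degree at most $E$. It gives $O(H^{\eps/d})$ nonzero polynomials in $\pi(\vv)$ whose zero sets cover the points in question. None of them vanishes on $Z$, and the claim follows.
\end{proof}

\subsection{Curves of small degree}
The following Wronskian estimate is of a well-known kind, compare~\cite{BM,SW}.

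\begin{lemma}\label{lem:wr}
Let $C\subseteq\P^d$ be an irreducible curve of degree $e$. Let $\varphi_1,\ldots,\varphi_l$ be linear forms which are nonzero and pairwise non-proportional on $C$. If $\varphi_1^k,\ldots,\varphi_l^k$ are linearly dependent on $C$, then $k\le\binom{l-1}2e$.
\end{lemma}

\begin{proof}
We may assume that the relation is minimal, so that $l\ge3$. Replace $C$ by its image under $(\varphi_1:\ldots:\varphi_l)$. This does not increase the degree, and the $\varphi_j$ now have no common zero. The genus $g$ of the normalisation satisfies $2g-2\le e(e-3)$.

The Wronskian $W$ of any $l-1$ of the $\varphi_j^k$ is a nonzero section of a line bundle of degree $k(l-1)e+\binom{l-1}2(2g-2)$. Up to a constant factor, it does not depend on the omitted index. At a given point, omit an index with $\varphi_j\ne0$. This gives
$$
\ord W\ge\sum_j\max\{0,k\ord\varphi_j-l+2\}\ge(k-l+2)\sum_j\ord\varphi_j .
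$$
Summing over all points and dividing by $e$, we obtain
$$
k\le l(l-2)+\binom{l-1}2(e-3)\le\binom{l-1}2e. \qedhere
$$
\end{proof}

For $6<\kappa\le\infty$ and $|v|\le3$, put $f(v)=(1+v/\kappa)^\kappa$, with $f(v)=\exp(v)$ if $\kappa=\infty$. Let
$$
\Phi(\vv)=f(v_1)+\ldots+f(v_s).
$$

\begin{lemma}\label{lem:mult}
Put $B=s^2(2sD+D^2)$, and let $\kappa\ge2B+7$. Let $C\subseteq\C^s$ be an irreducible curve of degree at most $D$ through a point $\vv^*\in[0,1]^s$. On each branch of $C$ at $\vv^*$, the function $\Phi-\Phi(\vv^*)$ vanishes to order at most $B+s$.
\end{lemma}

\begin{proof}
On the branch put $f_0=1$ and $f_i=f(v_i)$. The forms $\theta_i=df_i/f_i$ are given by $\theta_0=0$ and $\theta_i=dv_i/(1+v_i/\kappa)$. They are meromorphic on the normalisation $\widetilde C$ of the projective closure of $C$. Each has at most $2D$ poles, counted with multiplicity. Their residues lie in $\kappa\Z$, and they vanish if $\kappa=\infty$.

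For $I\subseteq\{0,\ldots,s\}$ let $\Omega_I$ be the Wronskian of the $f_i$, $i\in I$, divided by $\prod_{i\in I}f_i$. The quotient $f_i^{(j)}/f_i$ is a differential polynomial in the local coefficient of $\theta_i$, and its pole order is at most $j$ times that of $\theta_i$. Hence $\Omega_I$ extends to a meromorphic differential of weight $\binom{\#I}2\le s^2$ on $\widetilde C$, with at most $2s^3D$ poles. As $2g-2\le D^2$, a nonzero $\Omega_I$ has at most $B$ zeros and at most $B$ poles.

Sort $f_0,\ldots,f_s$ into proportionality classes, and let $J$ be a set of representatives. Then
$$
\Phi-\Phi(\vv^*)=\sum_{j\in J}c_jf_j .
$$
Some $v_i$ is non-constant, so some class does not contain $f_0$. Its coefficient $c_j$ is positive, because all $f_i(\vv^*)$ are positive.

We claim that the $f_j$, $j\in J$, are linearly independent. Otherwise take a minimal dependent set $I\subseteq J$ and distinct $i,j\in I$. The Wronskians of $I\setminus\{i\}$ and $I\setminus\{j\}$ are nonzero and proportional. Thus $f_i/f_j$ is a constant multiple of $\Omega_{I\setminus\{i\}}/\Omega_{I\setminus\{j\}}$. This is a non-constant rational function on $\widetilde C$, so it has a zero of order between $1$ and $2B$. That order is a residue of $\theta_i-\theta_j$, which is impossible since $\kappa>2B$.

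So $\Omega_J\ne0$. In the Wronskian, replace an $f_j$ having $c_j\ne0$ by $\Phi-\Phi(\vv^*)$. This shows that $\ord(\Phi-\Phi(\vv^*))-s\le\ord\Omega_J\le B$.
\end{proof}

\subsection{Oscillation along curves}
We write $\osc_\gamma\Psi=\max_{\vv,\vw\in\gamma}|\Psi(\vv)-\Psi(\vw)|$.

\begin{lemma}\label{lem:osc}
Let $B$ and $\kappa$ be as in Lemma~\ref{lem:mult}, and put $L=D(B+s)$. There is $c>0$ with the following property. Let $\Psi$ be holomorphic on the polydisc $\max_i|v_i|<2$, with $|\Psi-\Phi|\le c$ there. Then
$$
\osc_\gamma\Psi\ge c(\diam\gamma)^L
$$
for every path $\gamma\subseteq[0,1]^s$ lying on a curve of degree at most $D$.
\end{lemma}

\begin{proof}
Otherwise there are functions $\Psi_n\to\Phi$, and paths $\gamma_n$ on curves $C_n$, with $\osc_{\gamma_n}\Psi_n/(\diam\gamma_n)^L\to0$. We may assume that the starting points $\vv_n$ converge to $\vv^*$ and that $C_n$ converges to a cycle $C$. Cutting each path short if necessary, we may also assume that the paths lie in any prescribed ball about $\vv^*$. This changes the diameters by at most a constant factor.

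Choose $s$ independent linear forms, none of which is constant on a component of $C$ through $\vv^*$. Along a subsequence, one of these forms, say $w$, satisfies $\diam w(\gamma_n)\gg\diam\gamma_n$.

In a small neighbourhood of $\vv^*$, the form $w$ presents $C$ as a branched cover of a disc, with $\vv^*$ the only point over $w^*=w(\vv^*)$. For large $n$ the curve $C_n$ is a branched cover of the same disc. It has the same number of sheets, which is at most $D$, and its fibres converge to those of $C$, counted with multiplicity. The holomorphic functions
$$
F_n(z)=\prod_{\vv\in C_n,\ w(\vv)=z}\bigl(\Psi_n(\vv)-\Psi_n(\vv_n)\bigr),
$$
where the product is over these sheets, therefore converge locally uniformly to the corresponding function $F$ for $C$ and $\Phi$.

The order $l\ge1$ of $F$ at $w^*$ is the sum of the orders of $\Phi-\Phi(\vv^*)$ on the branches of $C$, counted with multiplicity. By Lemma~\ref{lem:mult}, $l\le L$. By Hurwitz's theorem there are points $z_{n,j}$ such that
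$$
|F_n(z)|\gg\prod_{j=1}^l|z-z_{n,j}|
$$
on a fixed smaller disc. We take the prescribed ball small enough for all this to apply on it, for each of the $s$ forms.

The connected set $w(\gamma_n)$ contains a point whose distance from every $z_{n,j}$ is $\gg\diam\gamma_n$. At that point
$$
(\diam\gamma_n)^L\ll|F_n|\ll\osc_{\gamma_n}\Psi_n,
$$
which is a contradiction.
\end{proof}

\subsection{Counting representations}

\begin{lemma}\label{lem:rep-poly}
Let $\omega\in\Z[T]$ have degree $k\ge2$, and let $s\ge2$. Uniformly in $M$, the equation $\omega(n_1)+\ldots+\omega(n_s)=M$ has $O(T^{\Delta(s,k)})$ integer solutions in $[T,2T]^s$.
\end{lemma}

\begin{proof}
If $k<s^2$ then $\Delta(s,k)>s$ and there is nothing to prove. So let $K=k/\binom s2\ge1$. We claim that, for large $T$, every irreducible subvariety of this hypersurface which has positive dimension and meets $[T,2T]^s$ has degree at least $K$.

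Suppose not. Cutting by general hyperplanes through a point of the box gives curves of degree less than $K$ which meet the box, for a sequence $T\to\infty$. Rescale them by $1/T$ and pass to a limit, noting that $M\ll T^k$. We obtain an irreducible curve of degree less than $K$ which passes through a point $\vu^*\in[1,2]^s$ and on which $u_1^k+\ldots+u_s^k$ is constant.

Sort the functions $1,u_1,\ldots,u_s$ on this curve into proportionality classes. Some class does not contain $1$. Evaluating at $\vu^*$ shows that its total coefficient in the relation is positive. Lemma~\ref{lem:wr}, with $l\le s+1$, now gives a contradiction.

Apply Lemma~\ref{lem:var} successively in dimensions $s-1,\ldots,1$, discarding the varieties that miss the box. Up to an arbitrarily small $\eps$, the resulting exponent is at most
$$
\sum_{r=1}^{s-1}(r+1)K^{-1/r}\le s^2(s^2/k)^{1/s}<\Delta(s,k). \qedhere
$$
\end{proof}

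Now let $\omega$ be regular of index $\kappa>6$. For a large integer $T$ put
$$
H=T/\kappa_\omega(T),\qquad f_T(v)=\omega(T+Hv)/\omega(T),
$$
and call $[T,T+H]$ a \emph{window}. By~\eqref{eq:reg}, all but $O(1)$ of the integers in $[1,N]$ are covered by $N^{o(1)}$ windows. Also
$$
\frac{f_T'(v)}{f_T(v)}=\frac{\kappa_\omega(T+Hv)}{\kappa_\omega(T)}\cdot\frac1{1+v/\kappa_\omega(T)},
$$
so $f_T\to f$ uniformly on $|v|\le3$. Finally, $\omega(T)\ge T^b$ for each fixed $b<\kappa$ and all large $T$.

\begin{lemma}\label{lem:rep-reg}
For all $s$ and $\eps>0$ there is $\kappa_0$ with the following property. If $\omega$ is regular of index at least $\kappa_0$, then, uniformly in $M\in\R$, the inequality
$$
|\omega(n_1)+\ldots+\omega(n_s)-M|\le\omega(T)^{1/2}
$$
has $O(T^\eps)$ integer solutions in $[T,T+H]^s$.
\end{lemma}

\begin{proof}
Put $\delta=\eps/(2s)$. Take $D$ and $\lambda$ from Lemma~\ref{lem:thin}, applied with $s$ and $\delta$. Then take $B$ and $L$ from Lemma~\ref{lem:osc}. Set
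$$
\Lambda=L\lambda+1,\qquad\kappa_0=2B+2\Lambda+7 .
$$
These numbers depend only on $s$ and $\eps$.

Let $T$ be large and $\Psi(\vv)=\sum_if_T(v_i)$. Writing $n_i=T+Hv_i$, each solution gives a point $\vv\in[0,1]^s\cap H^{-1}\Z^s$ with $|\Psi(\vv)-M/\omega(T)|\le H^{-\Lambda}$.

Divide $[0,1]^s$ into $O(H^{s\delta})$ cubes of side at most $H^{-\delta}$. On each cube, $\Psi$ is within $H^{-\Lambda}$ of a Taylor polynomial $P$ of degree $\lceil\Lambda/\delta\rceil$. Let $\cE$ be the part of the cube where $|P-M/\omega(T)|\le2H^{-\Lambda}$. This set has bounded complexity and contains all the solutions in the cube.

On $\cE$ the function $\Psi$ oscillates by at most $6H^{-\Lambda}$. By Lemma~\ref{lem:osc}, a path in $\cE$ lying on a curve of degree at most $D$ has diameter at most $H^{-\lambda}$. By Lemma~\ref{lem:thin}, each coordinate takes $O(H^\delta)$ values on $\cE\cap H^{-1}\Z^s$. The total number of solutions is thus $O(H^{2s\delta})$.
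\end{proof}

For Theorem~\ref{thm:gap} we also need to know that few values of $\omega$ lie close to a rational span of bounded dimension.

\begin{lemma}\label{lem:span}
Let $\omega$ be regular of index $\infty$, and fix $r\ge0$ and $A\ge1$. Uniformly in $\xi_1,\ldots,\xi_r\in\R$, there are at most $N^{o(1)}$ integers $n\in(N^{1/2},N]$ such that
$$
|q_0\omega(n)-q_1\xi_1-\ldots-q_r\xi_r|\le N^A
$$
for some integers $q_j$ with $q_0\ge1$ and $\max_j|q_j|\le N^A$.
\end{lemma}

\begin{proof}
It suffices to treat one window with $N^{1/2}<T\le N$. Fix $\delta>0$, and take $D$ and $\lambda$ from Lemma~\ref{lem:thin}, applied with $r+2$ and $\delta/A$.

Let $G(v,w)$ be a polynomial of degree at most $2D$ whose coefficient vector has norm $1$. Then $G(v,\exp v)$ is a nonzero solution of a linear differential equation with constant coefficients, of order $L+1=(2D+1)^2$. So its derivatives of orders $0,\ldots,L$ have no common zero. By compactness, for large $T$, at every $v\in[0,1]$ one of the derivatives of $G(v,f_T(v))$ of these orders is $\gg1$. The derivative of order $L+1$ is bounded, so Taylor's formula gives
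\begin{equation}\label{eq:remez}
\max_{v\in I}|G(v,f_T(v))|\gg|I|^L
\end{equation}
for all closed intervals $I\subseteq[0,1]$, uniformly in $G$ and $T$.

Put $\Lambda=AL\lambda+1$. Divide $[0,1]$ into $O(N^\delta)$ intervals, on each of which $f_T$ is within $N^{-\Lambda}$ of a polynomial $P$ of bounded degree. Fix one of them. Let $\cE$ consist of the real points $N^{-A}(Hv,q_0,\ldots,q_r)\in[-1,1]^{r+2}$ with $v$ in this interval, $q_0\ge1$, and
$$
|P(v)-w|\le2N^{-\Lambda},\qquad\text{where}\quad w=\frac{q_1\xi_1+\ldots+q_r\xi_r}{q_0\,\omega(T)} .
$$
Since $\omega(T)\ge N^{A+\Lambda}$ for large $N$, each $n=T+Hv$ to be counted gives a point of $\cE\cap N^{-A}\Z^{r+2}$.

Consider a path in $\cE$ on a curve of degree at most $D$. The map to $(1:v:w)$ is given by polynomials of degree at most $2$. So along the path $G(v,w)=0$ for some $G$ as above, and hence $G(v,f_T(v))\ll N^{-\Lambda}$. By~\eqref{eq:remez}, $v$ varies by at most $N^{-A\lambda}$, and so does the first coordinate.

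Lemma~\ref{lem:thin}, with $N^A$ in place of $H$, leaves $O(N^\delta)$ values of $n$ for each interval. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Mean value theorems}
Let $I$ be a fixed bounded interval. For finitely many real numbers $\beta_n$ we have
\begin{equation}\label{eq:CS}
\int_I\Bigl|\sum_na_n\e(y\beta_n)\Bigr|^{2s}dy\ll R\Bigl(\sum_n|a_n|^2\Bigr)^s,
\end{equation}
where
$$
R=\sup_M\#\{(n_1,\ldots,n_s):|\beta_{n_1}+\ldots+\beta_{n_s}-M|\le1\}.
$$
Indeed, majorise the indicator of $I$ by an integrable function whose Fourier transform is supported in $[-1,1]$. Then expand, and apply $2|bb'|\le|b|^2+|b'|^2$ to the two products of $s$ coefficients.

\begin{theorem}\label{thm:mv}
Let $s\ge2$ be an integer. The bound
\begin{equation}\label{eq:mv}
\int_I\Bigl|\sum_{n=1}^Na_n\e(y\omega(n))\Bigr|^{2s}dy\ll N^{\Delta}\Bigl(\sum_{n=1}^N|a_n|^2\Bigr)^s
\end{equation}
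holds for all complex $a_n$ in each of the following cases.
\begin{itemize}
\item[(i)] $\omega\in\Z[T]$ has degree $k\ge2$, and $\Delta=\Delta(s,k)$.
\item[(ii)] $\Delta>0$ is arbitrary, and $\omega$ is regular of index at least some $\kappa_0(s,\Delta)$.
\end{itemize}
\end{theorem}

\begin{proof}
In case~(i), split the sum into dyadic ranges. Apply~\eqref{eq:CS} and Lemma~\ref{lem:rep-poly} to each range, and use Minkowski's inequality. In case~(ii), split it into $O(1)$ single terms and $N^{o(1)}$ windows, and use Lemma~\ref{lem:rep-reg} with $\eps=\Delta/2$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorems~\ref{thm:poly} and~\ref{thm:reg}}

\subsubsection{Conditional estimate}
Assume~\eqref{eq:mv}. For $J\subseteq[1,N]$ put
$$
S_J(\vx,y)=\sum_{n\in J}a_n\e(x_1n+\ldots+x_mn^m+y\omega(n)).
$$
As a trigonometric polynomial in $\vx$, the power $S_J^s$ has $O(N^{\sigma(m)})$ frequencies. By the Cauchy--Schwarz inequality and Parseval's identity,
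$$
\sup_\vx|S_J|^{2s}\ll N^{\sigma(m)}\int_{[0,1]^m}|S_J|^{2s}\,d\vx .
$$
Integrate over $y$, absorbing the dependence on $\vx$ into the weights. This gives
\begin{equation}\label{eq:max}
\int_I\sup_\vx|S_J(\vx,y)|^{2s}dy\ll N^{\sigma(m)+\Delta}\Bigl(\sum_{n\in J}|a_n|^2\Bigr)^s .
\end{equation}

Let $N=2^i$. Every initial segment of $(0,N]$ is a disjoint union of at most $i+1$ dyadic intervals. Apply H\"older's inequality and sum~\eqref{eq:max} over all dyadic $J\subseteq(0,N]$. We obtain
$$
\int_I\max_{N'\le N}M_{\omega,m}(\va,y;N')^{2s}dy\le N^{s+\sigma(m)+\Delta+o(1)}.
$$
By Markov's inequality and the Borel--Cantelli lemma, for almost all $y$,
$$
M_{\omega,m}(\va,y;N)\le N^{1/2+(\sigma(m)+\Delta)/(2s)+o(1)},\qquad N\to\infty .
$$

\subsubsection{Concluding the proofs}
Theorem~\ref{thm:mv}(i) now gives the first assertion of Theorem~\ref{thm:poly}. For the second, take $m=1$ and $s=\lfloor\log k/(2\log\log k)\rfloor$. Then $k^{1/s}\ge(\log k)^2$, so $\Delta(s,k)\to0$.

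For Theorem~\ref{thm:reg}, use Theorem~\ref{thm:mv}(ii) with $\Delta=1$ and $s\ge(\sigma(m)+1)/(2\eps)$. If the index is infinite, let $\eps$ tend to $0$ through a countable set. \qed

\subsection{Proof of Corollary~\ref{cor:pde}}
Let $q_j$ be the part of~\eqref{eq:q} with $2^{j}\le|n|<2^{j+1}$. Apply~\eqref{eq:max}, with $m=1$, to $\omega(T)$ and to $\omega(-T)$. The $L^{2s}(I)$ norm of $\sup_x|q_j(t,x)|$ is then $O(2^{j(\theta-\alpha)})$, where $\theta=(1+\Delta(s,k))/(2s)$. Hence
$$
\sum_j2^{j\beta}\sup_x|q_j(t,x)|<\infty
$$
for almost all $t$. Bernstein's inequality gives the H\"older bound. \qed

\subsection{Proof of Theorem~\ref{thm:pauc}}
Let $X\subseteq\C^{2s}$ be the hypersurface defined by~\eqref{eq:equal}, with coordinates $z_1,\ldots,z_{2s}$. Put
$$
K=k\Big/\binom{2s-1}2\ge(2s)^{4s-2}.
$$

\subsubsection{Subvarieties of small degree}
Let $Z\subseteq X$ be irreducible, of dimension $r\ge s$ and degree less than $K$. Let $Y$ be a component of its intersection with the hyperplane at infinity. Then $\dim Y=r-1\ge1$ and $\deg Y<K$, and on $Y$ we have
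$$
z_1^k+\ldots+z_s^k-z_{s+1}^k-\ldots-z_{2s}^k=0 .
$$

Sort the coordinates that are not identically zero on $Y$ into proportionality classes. Different classes remain non-proportional on a general curve section of $Y$, which is irreducible. By Lemma~\ref{lem:wr}, the total coefficient of each class in the displayed relation is zero. So every class has at least two members, and there are at most $s$ classes.

It follows that $r=s$. Moreover, the classes are $s$ pairs, and $Y$ is the linear space defined by the corresponding $s$ proportionalities.

\subsubsection{Linear spaces}
Suppose in addition that $Z$ is linear. Then $Z$ is given by one equation $z_j=az_i+b$ for each pair, with the $s$ variables $z_i$ free. Since $Z\subseteq X$, for each pair the polynomial $\omega(T)\pm\omega(aT+b)$ is constant. Here the sign is negative exactly when $i$ and $j$ are on opposite sides of~\eqref{eq:equal}. In particular $|a|=1$. There are three cases.
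\begin{itemize}
\item If $a\notin\R$, then the equation $z_j=az_i+b$ has at most one real solution.
\item If $a=-1$, then the coefficient of $T^{k-1}$ determines $b$ in terms of $\omega$. The equation has $O(1)$ solutions in positive integers.
\item If $a=1$, then the sign is negative and $b=0$.
\end{itemize}
So either $Z$ contains $O(N^{s-1})$ solutions of~\eqref{eq:equal}, or all its solutions are diagonal, meaning that $n_{s+1},\ldots,n_{2s}$ is a permutation of $n_1,\ldots,n_s$.

\subsubsection{Concluding the proof}
Every irreducible subvariety of $X$ of dimension $r>s$ has degree at least $K$, and $K^{1/r}\ge4s^2$. Apply Lemma~\ref{lem:var} in dimensions $2s-1,\ldots,s+1$. The solutions then lie on $O(N^{\eta+\eps})$ irreducible varieties of dimension $s$ and bounded degree, where
$$
\eta=\sum_{r=s+1}^{2s-1}\frac{r+1}{4s^2}=\frac{(s-1)(3s+2)}{8s^2}<\frac38 .
$$
By Pila's bound, each nonlinear variety contains $O(N^{s-1/2+\eps})$ solutions. Each linear one contains $O(N^{s-1})$ non-diagonal solutions. Thus there are $O(N^{s-1/8})$ non-diagonal solutions, while the diagonal ones number $s!N^s+O(N^{s-1})$. \qed

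\subsection{Proof of Theorem~\ref{thm:gap}}
In this proof $n$ and all $n_i$ run over the integers in $(N^{1/2},N]$. For large $N$, the values of $\omega$ at distinct such integers differ by more than any fixed power of $N$.

\subsubsection{Counting relations}
Fix $\ell\ge2$ and $C\ge1$, and put $d=2\ell$. Split each vector of length $d$ into two halves of length $\ell$. Call a vector \emph{balanced} if each half has sum zero. Write $\omega(\vn)=(\omega(n_1),\ldots,\omega(n_d))$ and
$$
\cH(\vn)=\{\vh\in\Z^d:\ \|\vh\|_\infty\le CN,\ |\vh\cdot\omega(\vn)|\le1\}.
$$

\begin{lemma}\label{lem:rel}
Let $\cN$ be the number of pairs $(\vn,\vh)$ such that each half of $\vn$ has distinct entries and $\vh\in\cH(\vn)$ is balanced and nonzero. Then $\cN\le N^{d-\delta+o(1)}$, where $\delta=1/(4d^2)$.
\end{lemma}

\begin{proof}
Let $V$ be the rational span of $\cH(\vn)$, and fix its dimension $r\ge1$. Choose $r$ independent vectors of $\cH(\vn)$, and a set $J$ of $r$ columns on which their minor is nonzero. Put $A=d+1$. By Cramer's rule, for each $i\in J$ there is a primitive integer vector $\vc^{(i)}\in V$, supported on $\{i\}\cup J^c$ and with positive $i$th entry, such that
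\begin{equation}\label{eq:cramer}
\|\vc^{(i)}\|_\infty\le N^A,\qquad|\vc^{(i)}\cdot\omega(\vn)|\le N^A .
\end{equation}
These vectors depend only on $V$ and $J$.

Once $J$ and the $n_j$, $j\notin J$, are chosen, Lemma~\ref{lem:span} leaves $N^{o(1)}$ choices for each remaining $n_i$. Hence there are at most $N^{d-r+o(1)}$ vectors $\vn$ with $\dim V=r$. We distinguish three cases.

Suppose first that $V$ contains an unbalanced vector. Then each $\vn$ admits $O(N^{r-1})$ balanced vectors $\vh$. The contribution to $\cN$ is at most $N^{d-1+o(1)}$.

Suppose next that the last successive minimum of the lattice $V\cap\Z^d$ exceeds $N^\delta$. Then each $\vn$ admits $O(N^{r-\delta})$ vectors $\vh$. The contribution is at most $N^{d-\delta+o(1)}$.

In the remaining case, all vectors of $V$ are balanced, and $V$ is spanned by integer vectors of norm at most $N^\delta$. There are $O(N^{\delta d^2})=O(N^{1/4})$ such spaces. Fix $V$, $J$ and one $i\in J$, and write $\vc=\vc^{(i)}$.

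The vector $\vc$ has at least three nonzero entries. Otherwise, being balanced, it would have two opposite entries in one half and no other nonzero entries. Then~\eqref{eq:cramer} would contradict the separation of the values of $\omega$.

Let $c,c',c''$ be three nonzero entries, and put $F(y)=\sum_n\e(y\omega(n)/N^A)$. Uniformly in $M$, the number of solutions of
$$
|c\omega(n)+c'\omega(n')+c''\omega(n'')-M|\le N^A
$$
is, by the majorant used for~\eqref{eq:CS},
$$
\ll\int_{-1}^1|F(cy)F(c'y)F(c''y)|\,dy\le N^{3/2+o(1)}.
$$
For the last step, note that $N^A\le\omega(T)^{1/2}$ in every window. By~\eqref{eq:CS} and Lemma~\ref{lem:rep-reg} with $s=2$, each of the three factors therefore has $L^4$ norm at most $N^{1/2+o(1)}$, and H\"older's inequality applies.

So the $d-r+1$ variables indexed by $\{i\}\cup J^c$ can be chosen in at most $N^{d-r-1/2+o(1)}$ ways. They determine the other variables, by~\eqref{eq:cramer} and separation. There are $O(N^r)$ choices of $\vh$. This case thus contributes at most $N^{d-1/4+o(1)}$.
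\end{proof}

\subsubsection{Concluding the proof}
Put $\zeta_n=xn+y\omega(n)$. Let $\psi$ be a continuous function on $\R^{\ell-1}$ with $\psi(\vu)\ll\prod_i(1+u_i^2)^{-1}$ and with compactly supported Fourier transform. Consider the $\ell$-point correlation sum
$$
R_N(y)=\frac1N\sum_{\substack{n_1,\ldots,n_\ell\\ \text{distinct}}}\ \sum_{\mathbf b\in\Z^{\ell-1}}\psi\Bigl(\bigl(N(\zeta_{n_i}-\zeta_{n_\ell}+b_i)\bigr)_{i<\ell}\Bigr).
$$
By Poisson summation,
$$
R_N(y)=\frac1{N^\ell}\sum_{\substack{n_1,\ldots,n_\ell\\ \text{distinct}}}\ \sum_{h_1+\ldots+h_\ell=0}\widehat\psi\Bigl(\frac{h_1}N,\ldots,\frac{h_{\ell-1}}N\Bigr)\e\Bigl(\sum_{i=1}^\ell h_i\zeta_{n_i}\Bigr).
$$
The terms with all $h_i=0$ contribute $\int\psi+o(1)$. By the same majorant and Lemma~\ref{lem:rel}, the sum of the other terms has mean square over $y\in I$ at most
$$
O(N^{-2\ell}\cN)\le N^{-\delta+o(1)} .
$$

Let $N_j=\lfloor\exp(j^{1/2})\rfloor$. By the Borel--Cantelli lemma, $R_{N_j}(y)\to\int\psi$ for almost all $y$. The indicator of any box can be enclosed between two functions from a fixed countable family of such $\psi$, with arbitrarily close integrals. So for almost all $y$, the correlations of every order are Poissonian along $N_j$.

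Poissonian correlations of all orders imply the exponential gap law, see~\cite[Appendix~A]{KR}. This gives the law for the points with $N_j^{1/2}<n\le N_j$. Finally, $N_{j+1}/N_j\to1$, and inserting $o(N)$ points alters only $o(N)$ gaps. The theorem follows. \qed

\section{Comments}

We have not proved that $\Pi_k=1/2$ for any fixed $k\ge3$. The bound of Theorem~\ref{thm:poly} is numerically useful only for very large $k$. Its logarithmic rate comes from the exponent $e^{-1/r}$ in Lemma~\ref{lem:var}, which is small only when the degree is exponentially large in the dimension. A bound~\eqref{eq:mv} with $\Delta=O(1)$ and $s$ of size $k^c$ would give $\Pi_k\le1/2+O(k^{-c})$.

Our results do not improve the bounds of~\cite{CS} on oblique lines or on general curves. A supremum along such a curve costs a factor of about $N^k$ in~\eqref{eq:max}, which moments of order $O(\log k)$ cannot absorb.

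The tolerance $\omega(T)^{1/2}$ in Lemma~\ref{lem:rep-reg} makes the mean values insensitive to bounded perturbations of $\omega$. Theorem~\ref{thm:reg} and Theorem~\ref{thm:mv}(ii) therefore hold, with the same proofs, for the integer sequences $\lfloor\omega(n)\rfloor$.

In Theorem~\ref{thm:gap} the exceptional set of $y$ may depend on $x$. It would be interesting to know whether, as in Theorem~\ref{thm:reg}, a single null set serves for all $x$.

\end{document}
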